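\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\D}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{\bf The Boundary Height Field of the Critical Ising Model:\\
Conformal Invariance and a Proof of Non-Gaussianity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Langlands, Lewis and Saint-Aubin associated to the critical Ising model with free
boundary conditions a height function that jumps by $\pm\pi$, with independent signs,
across the spin contours. Their simulations indicated that its boundary values have a
conformally invariant scaling limit, and that this limit is Gaussian. We prove the
first statement for the square lattice in arbitrary Jordan domains, and we show that
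their variance constant is $g_B=8/(\pi\sqrt3)$. We disprove the second statement by
computing exactly the growth rate of the exponential moments of the limit.
\end{abstract}

\noindent{\bf Keywords:} Ising model, free boundary conditions, height function,
continuum scaling limit, SLE, conformal invariance.

\noindent{\bf AMS Subject Classification:} 82B20, 82B27, 60J67, 60K35, 60K05.

\section{Synopsis}

Give each spin contour of the critical Ising model with free boundary conditions an
independent random orientation, and let $h$ be the function that increases by $\pi$
whenever a contour is crossed from right to left. We determine the scaling limit of the
boundary values of $h$ on the square lattice (Theorem~\ref{main}). The limit exists in
every Jordan domain and is conformally invariant. Transported to the unit circle, it is
a random distribution $H$, defined up to an additive constant, whose Fourier
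coefficients are uncorrelated and satisfy
\begin{equation}\label{gB}
\E|\hat H_n|^2=\frac1{g_B|n|},\qquad g_B=\frac{8}{\pi\sqrt3}=1.47021\ldots
\end{equation}
So $H$ has the covariance of the boundary values of a Gaussian free field. Nevertheless,
$H$ is not Gaussian. Extend it harmonically to the disc, and let $z,w$ be two points at
hyperbolic distance $L$. We show that
$L^{-1}\log\E\,e^{\theta(H(z)-H(w))}$ converges, as $L\to\infty$, to
\begin{equation}\label{Lambda}
\Lambda(\theta)=\frac1{48}-\frac3{4\pi^2}
\arccos^2\Big(\frac{\sqrt3}2\cosh\pi\theta\Big),
\end{equation}
where $\arccos^2t=-\operatorname{arccosh}^2t$ for $t>1$. For a Gaussian field the limit
would be a multiple of $\theta^2$.

There are two steps. In the continuum, we stop an exploration curve each time it
completes a passage between the two sides of the boundary. Measured after uniformizing
the unexplored domain, these stopping times form a renewal process whose increments have
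an explicit law (Lemma~\ref{laplace}). On the lattice, we show that the endpoints of the
contours converge to a M\"obius invariant point process which these passages describe
(Theorem~\ref{chords}).

Convergence of curves is not enough by itself for the second step. Every contour
contributes a jump to $h$, so contours must be counted with multiplicity, a contour that
comes close to the boundary must be distinguished from one that ends there, and small
contours must be controlled uniformly along a rough boundary. These points are dealt with
in Lemmas~\ref{tail}--\ref{match}.

\section{Introduction}

In a long numerical study, Langlands, Lewis and Saint-Aubin~\cite{LLS} looked for
observables of the planar Ising model that could serve as coordinates for its
renormalization fixed point (see also~\cite{Langlands}). Their main object was the law of
the function $h$ restricted to the boundary of a domain. Their experiments strongly
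suggested that this law has a universal and conformally invariant limit. They also found
several properties pointing to the simplest such law, the Gaussian one with formal density
\[
\exp\Big(-\frac{g_B}{4\pi}\int_\D|\nabla H|^2\Big)
=\exp\Big(-g_B\sum_{n\ge1}n|\hat H_n|^2\Big),
\]
and they estimated $g_B\approx1.471$.

The same paper examined crossing probabilities with free boundary conditions. That part
of the program was carried out by Benoist, Duminil-Copin and Hongler~\cite{BDH}, who built
on work of Hongler and Kyt\"ol\"a~\cite{HK} (see also~\cite{Izyurov}) and on the crossing
bounds of~\cite{CDH}. They proved that exploration paths converge to
$SLE_3(-\frac32,-\frac32)$, and that the collection of all such paths has a conformally
invariant limit. This result is our main input. It was also used in the proof that Ising
loops converge to $CLE_3$~\cite{BH}, and limits of this type were studied
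in~\cite{MSW}. To our knowledge, the convergence of the boundary field, the value of $g_B$
and the question of Gaussianity have remained open.

Several earlier ideas enter the proof. Fields obtained by summing random weights over
nested loops were constructed in the bulk by Miller, Watson and Wilson~\cite{MWW}, using
the renewal structure of conformal radii found in~\cite{SSW}. The time change of
Sect.~\ref{renewal}, and the use of hypergeometric martingales in that time, go back to
Lawler, Schramm and Werner~\cite{LSW}. For percolation, the expected number of crossing
clusters was computed by Hongler and Smirnov~\cite{HS}. Two devices that we use appear in
the work of Camia and Newman~\cite{CN} on the percolation exploration path: cutting a curve
at conformally defined stopping times so as to obtain i.i.d.\ increments, and identifying
two ordered objects near a rough boundary by showing that they have the same limiting
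law.

We treat the boundary of simply connected domains on the square lattice, with an arbitrary
rule at the vertices where four contour segments meet. The statements of~\cite{LLS} about
other lattices, about curves in the interior and about multiply connected domains are not
addressed here.

Sect.~\ref{defs} fixes the continuum notation. Sect.~\ref{lattice} defines the model and
states the results quoted from~\cite{BDH,CDH}. Sect.~\ref{renewal} contains the exact
computations, and Sect.~\ref{endpoints} the scaling limit of the contour endpoints. The
main theorem is stated and proved in Sect.~\ref{field}. Two elementary estimates are
collected in an appendix.

\section{Preliminary Definitions}\label{defs}

We write $\D$ for the unit disc and $\HH$ for the upper half-plane. Curves are taken up to
reparametrization and compared in the uniform metric. Closed sets of points or of curves
are compared in the corresponding Hausdorff metric. The letter $C$ stands for constants
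whose value may change. A random variable $U$ {\bf has all exponential moments} if
$\E e^{t|U|}<\infty$ for every $t>0$.

\subsection{The Space of Chords}\label{space}

A {\bf chord} is an unordered pair of distinct points of $\partial\D$. For a chord $a$, let
$I_a$ be the shorter boundary interval between its endpoints (with any fixed rule in case
of a tie), and let $|a|$ be the length of $I_a$. For disjoint intervals $I,J$, we write
$I\times J$ for the set of chords with one endpoint in each. The two open intervals that
make up the complement of $\overline I\cup\overline J$ are the {\bf gaps}. Point processes
of chords are locally finite counting measures, with the vague topology.

For $k\ge1$, divide $\partial\D$ into $2^k$ equal half-open intervals, each subdivision
refining the previous one. A {\bf box} of generation $k\ge2$ is a set $I\times J$, where
$I,J$ are distinct non-adjacent intervals of the $k$-th subdivision whose parents are
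adjacent. Every chord lies in a box, and a compact set of chords meets finitely many boxes.
There are at most $3\cdot2^k$ boxes of generation $k$, and their chords satisfy
$2\pi2^{-k}\le|a|\le8\pi2^{-k}$. At most $C$ boxes of each generation contain a chord $a$
for which $I_a$ covers a prescribed point.

Both gaps of a box are at least as long as $I$ and $J$. Comparing cross-ratios with those
of four equally spaced points gives two facts:
\begin{itemize}
\item[(B1)] the extremal distance in $\D$ between the two gaps is at most $1$;
\item[(B2)] some M\"obius map from $\D$ to $\HH$ sends $\overline I,\overline J$ to
$[-2r,-2]$ and $[2,2r]$, with $r\le3+2\sqrt2$.
\end{itemize}

For $s>0$, let ${\cal H}^{-s}$ be the Hilbert space of distributions on $\partial\D$, modulo
constants, with norm
\[
\|f\|_{-s}^2=\sum_{n\ne0}|n|^{-2s}|\hat f_n|^2,\qquad
\hat f_n=\frac1{2\pi}\int_0^{2\pi}f(e^{i\alpha})e^{-in\alpha}\,d\alpha .
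\]
The Fourier coefficients of $\one_{I_a}$ are bounded by $\min(|a|,1/|n|)$, so that
\begin{equation}\label{norm}
\|\one_{I_a}\|_{-s}^2\le C_s|a|^{1+2s},\qquad 0<s<1/2 .
\end{equation}
To a point process of chords $\Xi$ we associate, when the sum converges, the field
\begin{equation}\label{HXi}
H[\Xi]=\pi\sum_{a\in\Xi}\varepsilon_a\one_{I_a},
\end{equation}
where the $\varepsilon_a$ are independent fair signs. Replacing $I_a$ by its complement
only changes the sign of $\one_{I_a}$ modulo constants, so it does not affect the law of
$H[\Xi]$.

\subsection{The Explorer}\label{explorer}

The {\bf explorer} in $\HH$ from $0$ to $\infty$ is $SLE_3(-\frac32,-\frac32)$ with force
points $0^-$ and $0^+$. It is the Loewner chain $\partial_tg_t=2/(g_t-W_t)$ whose driving
function solves, with $V^-\le W\le V^+$,
\begin{equation}\label{sde}
\begin{split}
W_t&=\sqrt3B_t-\frac32\int_0^t\Big(\frac1{W_r-V^-_r}+\frac1{W_r-V^+_r}\Big)dr,\\
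V^\pm_t&=\int_0^t\frac{2\,dr}{V^\pm_r-W_r}.
\end{split}
\end{equation}
We use the following standard properties (see~\cite{MS,MSW}). The solution is unique in
law, scale invariant and strongly Markov. The chain is generated by a continuous simple
curve $\gamma$ from $0$ to $\infty$, which contains no boundary interval and almost surely
avoids any given point of $\HH$. The points $V_t^-$ and $V_t^+$ are the images under $g_t$
of the leftmost and rightmost real points of $\gamma[0,t]$. For $t>0$, the point
$\gamma(t)$ lies on the positive (resp., negative) half-line exactly when $W_t=V_t^+$
(resp., $W_t=V^-_t$). The explorer between two boundary points of a Jordan domain is
defined by conformal mapping.

A {\bf passage} of $\gamma$ is a subpath that joins the two open boundary intervals between
the initial and terminal points of $\gamma$, and that meets the boundary only at its
ends.

\section{Lattices and Contours}\label{lattice}

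A {\bf lattice domain} $\Omega_\delta$ is a Jordan domain whose closure is a union of
squares of the grid of mesh $\delta$. Throughout, $\Omega$ is a bounded Jordan domain, and
$\partial\Omega_\delta\to\partial\Omega$ as curves when $\delta\to0$. Fix $z_0\in\Omega$, and
let $\phi_\delta$ and $\phi$ be the conformal maps from $\D$ onto $\Omega_\delta$ and $\Omega$
that send $0$ to $z_0$ with positive derivative. By Rad\'o's theorem
\cite[Theorem~2.11]{Pommerenke}, $\phi_\delta\to\phi$ uniformly on $\overline\D$. As $\phi$ is
a homeomorphism of the closed domains, convergence of points or curves in
$\overline{\Omega_\delta}$ is equivalent to convergence of their preimages in
$\overline\D$.

Spins $\sigma=\pm1$ live on the squares of $\Omega_\delta$. A configuration has probability
proportional to $\exp(\beta_c\sum\sigma_Q\sigma_{Q'})$, where the sum runs over pairs of
squares with a common side and $\beta_c=\frac12\log(1+\sqrt2)$. A {\bf plus path} is a
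sequence of plus squares in which consecutive ones have a common side.

At each interior vertex of the grid, choose one of the two diagonals joining opposite
squares. Let $\cal T$ be the planar graph on the squares whose edges are these diagonals
and the pairs with a common side. Its bounded faces are triangles. Hence the edges of
$\cal T$ with opposite spins at their ends are dual to a family of disjoint simple loops
and paths, the {\bf contours}, which we draw along the sides of the squares. A contour
stops when it reaches $\partial\Omega_\delta$. Contours that end on the boundary are called
{\bf arcs}.

The diagonals matter only at vertices where four contour segments meet. We take them to be
deterministic and arbitrary. By conditioning, our results then hold for any random choice
independent of the spins, such as fair coin tosses.

\subsection{The Height Function and the Exploration Paths}

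Orient the contours independently and uniformly at random, and let $h$ be the function on
squares described in the Synopsis. It is defined up to a constant. Let $H_\delta(e^{i\alpha})$
be the value of $h$ on the square having $\phi_\delta(e^{i\alpha})$ on one of its boundary
sides. Let $\Xi_\delta$ be the point process of the preimages under $\phi_\delta$ of the
endpoint pairs of the arcs. Pairs are counted with multiplicity, and arcs whose ends
coincide are discarded. Loops do not separate boundary sides from one another, so modulo
constants
\[
H_\delta=H[\Xi_\delta].
\]

Following~\cite{BDH}, an {\bf exploration path} between two boundary vertices is a path
along sides of squares that does not cross itself or repeat a side, and such that each step
has a plus square or the exterior on its left, and a minus square or the exterior on its
right. It need not respect the diagonals. Each arc, suitably oriented, is an exploration
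path.

Given boundary vertices $u_\delta,v_\delta$, one exploration path from $u_\delta$ to
$v_\delta$ is adapted to $\cal T$. Think of $u_\delta$ and $v_\delta$ as displaced by half a
side, so that no arc ends there. The arcs cut $\Omega_\delta$ into pieces, and the squares
along the inner boundary of a piece all have the same spin. The arcs that separate
$u_\delta$ from $v_\delta$ are linearly ordered, and two consecutive ones border a common
piece. Go from $u_\delta$ to $v_\delta$ through these pieces, following the right-hand
boundary of each plus piece and the left-hand boundary of each minus piece, and running
along each separating arc in between. We call the result the {\bf $\cal T$-exploration}.
Its excursions from one side of $\partial\Omega_\delta\setminus\{u_\delta,v_\delta\}$ to the
other are exactly the separating arcs.

We quote two results. The first combines Theorem~4, Lemma~16 and Theorem~6 of~\cite{BDH}
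(in the numbering of the arXiv version). Remark~7 there notes that the arguments apply to
any approximation of $\Omega$ in the above sense.

\begin{theorem}[Benoist, Duminil-Copin, Hongler]\label{bdh}
Let $u_\delta\to u$ and $v_\delta\to v$, where $u\ne v$ lie on $\partial\Omega$.
\begin{itemize}
\item[(i)] Any family of exploration paths from $u_\delta$ to $v_\delta$ converges in law to
the explorer $\gamma$ from $u$ to $v$ in $\Omega$.
\item[(ii)] All these paths lie between a leftmost one $\gamma^\ell_\delta$ and a rightmost
one $\gamma^r_\delta$. The pair
$(\gamma^\ell_\delta,\gamma^\ell_\delta\cap\partial\Omega_\delta)$ converges in law to
$(\gamma,\gamma\cap\partial\Omega)$. By symmetry, the same holds for $\gamma^r_\delta$.
\item[(iii)] The set ${\cal A}_\delta$ of all exploration paths, between all pairs of
boundary vertices, converges in law to a closed set of curves $\cal A$, the free arc
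ensemble, whose law is conformally invariant.
\end{itemize}
\end{theorem}

The second is Corollary~1.7 of~\cite{CDH}, together with the comment on free boundary
conditions that follows it.

\begin{theorem}[Chelkak, Duminil-Copin, Hongler]\label{rsw}
For each $R$ there is $p>0$ with the following property. Let $B_1,B_2$ be the sets of
squares along two boundary intervals of a lattice domain. If the effective resistance
between $B_1$ and $B_2$ is at most $R$, with unit conductances between squares having a
common side, then a plus path joins $B_1$ to $B_2$ with probability at least $p$.
\end{theorem}

\section{Hitting Times and a Renewal Structure for the Explorer}\label{renewal}

In this section $\gamma$ is the explorer in $\HH$ from $0$ to $\infty$. Put
\[
D_t=V_t^+-V_t^-,\qquad X_t=\frac{W_t-V_t^-}{D_t}\in[0,1].
\]
By (\ref{sde}), $dD=2\,dt/(DX(1-X))$. Thus $D$ increases continuously from $0$ to $\infty$,
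and we may use $s=\log D\in{\mathbb R}$ as time, with $dt=\frac12D^2X(1-X)\,ds$. Since
\[
d(W-V^-)=\sqrt3\,dB+\Big(\frac1{2X}+\frac3{2(1-X)}\Big)\frac{dt}D,
\]
we obtain, in the new time and for a Brownian motion $\tilde B$,
\begin{equation}\label{jacobi}
dX=\tfrac14(1-2X)\,ds+\sqrt{\tfrac32X(1-X)}\;d\tilde B .
\end{equation}
The passages of $\gamma$ correspond to the excursions of $X$ that go from one end of $[0,1]$
to the other.

For a passage $c$, let $y(c)$ be its endpoint on the positive half-line, and let $D(c)$ be
the value of $D$ when $c$ is completed. We have $g_t(x)\ge x$ to the right of the hull and
$V^-\le0$, so
\begin{equation}\label{yD}
y(c)\le D(c).
\end{equation}
Let $s_1<s_2<\cdots$ be the positive values of $\log D(c)$.

\begin{lemma}\label{laplace}
The sequence $(s_k)$ is infinite. The differences $\tau_k=s_{k+1}-s_k$ are i.i.d.\ and
independent of $s_1$, and for $\lambda\ge0$,
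\begin{equation}\label{Phi}
\Phi(\lambda)\equiv\E e^{-\lambda\tau_k}
=\frac{\sqrt3}{2\cos\big(\pi\sqrt{1/36-4\lambda/3}\,\big)}.
\end{equation}
In particular, $\E\tau_k=4\pi/\sqrt3$.
\end{lemma}

\noindent{\bf Proof.} Fix $\lambda>0$, let $w^2=1/36-4\lambda/3$, and set
\[
\psi(x)={}_2F_1\big(-\tfrac16+w,-\tfrac16-w;\tfrac13;x\big).
\]
The hypergeometric equation for $\psi$ reads
$\frac34x(1-x)\psi''+\frac14(1-2x)\psi'=\lambda\psi$. The Taylor coefficients of $\psi$ are
positive, because $(j-\frac16)^2-w^2=j^2-\frac j3+\frac{4\lambda}3>0$ for integers $j\ge0$.
So $\psi$ is smooth on $[0,1)$ and increases from $\psi(0)=1$ to the value given by Gauss'
formula,
\[
\psi(1)=\frac{\Gamma(1/3)\Gamma(2/3)}{\Gamma(1/2-w)\Gamma(1/2+w)}=\frac2{\sqrt3}\cos\pi w .
\]

Let $\varsigma$ be a finite stopping time, in the time $s$, and let $\tau$ be the time needed
after $\varsigma$ for $X$ to hit $1$. By (\ref{jacobi}), $e^{-\lambda(s-\varsigma)}\psi(X_s)$ is a
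bounded martingale from time $\varsigma$ until $X$ reaches $[1-\epsilon,1]$. Letting
$\epsilon\to0$, we get
\[
\E[e^{-\lambda\tau}\mid{\cal F}_\varsigma]=\psi(X_\varsigma)/\psi(1),
\]
where $\cal F$ is the filtration of the curve. The right side is at least $1/\psi(1)$, which
tends to $1$ as $\lambda\to0$. Hence $\tau$ is finite. Equation (\ref{jacobi}) is symmetric
under $X\mapsto1-X$, so the corresponding statements hold for hitting $0$. There are
therefore infinitely many passages after time $0$.

Each $s_k$ is a stopping time at which $X\in\{0,1\}$, and $s_{k+1}$ is the next time at which
$X$ visits the opposite end. So $\E[e^{-\lambda\tau_k}\mid{\cal F}_{s_k}]=1/\psi(1)$ for all
$\lambda>0$. This gives both the independence and (\ref{Phi}). Finally,
$-\Phi'(0)=4\pi\tan(\pi/6)=4\pi/\sqrt3$. \fbox{}\\

The function $\Phi$ decreases continuously from $1$ to $0$. For $z\ge1$, the equation
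$z\Phi(\lambda)=1$ thus has a unique solution $\lambda\ge0$, namely
\begin{equation}\label{lambdaz}
\lambda(z)=\frac1{48}-\frac3{4\pi^2}\arccos^2\Big(\frac{\sqrt3}2z\Big).
\end{equation}
We now count passages in two ways:
\[
R_L=\#\{c:1<D(c)\le e^L\},\qquad Y_L=\#\{c:1<y(c)\le e^L\}.
\]
The first count is a renewal process. The second depends only on the endpoints, and is the
one seen by the height function.

\begin{lemma}\label{R}
Each $R_L$ has all exponential moments, and $\E R_L=\sqrt3L/(4\pi)$. For $z\ge1$,
$L^{-1}\log\E z^{R_L}\to\lambda(z)$ as $L\to\infty$.
\end{lemma}

\noindent{\bf Proof.} Let $S_k=\tau_1+\cdots+\tau_k$. For $\lambda'>\lambda(z)$,
\[
\PP(R_L\ge k)\le\PP(S_{k-1}\le L)\le e^{\lambda'L}\Phi(\lambda')^{k-1}.
\]
As $z\Phi(\lambda')<1$, summation gives $\E z^{R_L}\le Ce^{\lambda'L}$, with $C$ independent of
$L$. This proves the first assertion and the upper bound in the last one.

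For the lower bound, let $z>1$ and choose $A$ with $\PP(s_1\le A)\ge1/2$. Under a new measure
$\tilde\PP$, let the $\tau_k$ be i.i.d.\ with density $ze^{-\lambda(z)\tau}$ relative to their
original law, and call their mean $\tilde m$. For every $k$,
\[
\E z^{R_L}\ge\tfrac12z^k\,\PP(S_k\le L-A)
=\tfrac12\tilde\E\big[e^{\lambda(z)S_k};\,S_k\le L-A\big].
\]
Take $k=\lfloor(1-\epsilon)L/\tilde m\rfloor$. By the law of large numbers, the right side is
at least $\frac14e^{(1-2\epsilon)\lambda(z)L}$ for large $L$.

By scale invariance, $\E R_L$ is linear in $L$. Its slope is $1/\E\tau_1$ by the elementary
renewal theorem. \fbox{}

\begin{lemma}\label{Y}
All the statements of Lemma~\ref{R} hold with $Y_L$ in place of $R_L$.
\end{lemma}

\noindent{\bf Proof.} Let $M_L=\#\{c:y(c)\le e^L<D(c)\}$. By (\ref{yD}),
\[
Y_L=R_L-M_0+M_L,
\]
and by scale invariance $M_L$ has the law of $M_0$. In view of Lemma~\ref{holder}, it is
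enough to prove that $M_0$ has all exponential moments.

Fix $K>1$. Let $c_1,c_2,\ldots$ be the successive passages that end on the positive half-line
and have $D(c)\ge K$, and let $t_j$ be the capacity time at which $c_j$ is completed. Then
$W_{t_j}=V^+_{t_j}$. By the Markov property and scaling, the future of the curve, mapped by
$(g_{t_j}-W_{t_j})/D_{t_j}$, is independent of the past and is an $SLE_3(-\frac32,-\frac32)$
with force points $-1$ and $0^+$. Let $Z_j$ be the image of $y(c_{j+1})$ under this map. It is
the first point of $[0,\infty)$ that the new curve visits after hitting $(-\infty,-1]$. Its
law therefore depends on neither $j$ nor $K$, and $Z_j>0$ because the curve is simple. So
$q(K)\equiv\PP(Z_j\le1/K)$ tends to $0$ as $K\to\infty$.

On the real line to the right of the hull, the Loewner equation gives
\[
g_t'(x)=\exp\Big(-\int_0^t\frac{2\,dr}{(g_r(x)-W_r)^2}\Big)\le1 .
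\]
Consequently
\[
y(c_{j+1})-y(c_j)\ge D_{t_j}Z_j\ge KZ_j .
\]
Thus $y(c_{j+1})\le1$ requires $Z_1,\ldots,Z_j\le1/K$, which has probability $q(K)^j$. Passages
alternate in direction, and $y(c)$ is nondecreasing along them. Hence
$N_K=\#\{c:y(c)\le1,\ D(c)\ge K\}$ satisfies $\PP(N_K>2j+1)\le q(K)^j$.

Now $M_0\le R_{\log K}+N_K$. Given $t$, choose $K$ so large that $\E e^{2tN_K}<\infty$.
Lemma~\ref{R} and the Cauchy--Schwarz inequality then give $\E e^{tM_0}<\infty$. \fbox{}

\section{Endpoints of Arcs and the Scaling Limit}\label{endpoints}

We begin with a bound on the number of arcs that is uniform in the domain, the mesh and the
scale.

\begin{lemma}\label{tail}
There is an absolute constant $p>0$ such that $\PP(\Xi_\delta(b)\ge k)\le(1-p)^k$ for every
box $b$, every $k$ and every lattice domain.
\end{lemma}

\noindent{\bf Proof.} Let $b=I\times J$ have gaps $G_1,G_2$. Let $B_i$ be the set of squares
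with a boundary side whose interior meets $\phi_\delta(G_i)$, and let $E$ be the event that a
plus path joins $B_1$ to $B_2$. By (B1), Lemma~\ref{resistance} and Theorem~\ref{rsw},
$\PP(E)\ge p$ for an absolute $p>0$. (If $B_1$ and $B_2$ intersect, then $\PP(E)\ge1/2$.) An
arc with chord in $b$ separates $B_1$ from $B_2$, so on $E$ there is no such arc. This
settles the case $k=1$.

Order the arcs with chord in $b$ starting from $G_1$, and suppose that the $k$-th one is a
given path $\xi$. This path divides the squares into a near class, containing $B_1$, and a
far class, containing $B_2$. Let $S$ be the set of far endpoints of the edges of $\cal T$
crossed by $\xi$, and let $U$ be the rest of the far class. All squares of $S$ have the same
spin, which by symmetry we may take to be plus. The event that $\xi$ is the $k$-th arc is
determined by the spins outside $U$. No square of $U$ has a side in common with a near
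square. So, given the spins outside $U$, the spins in $U$ have the same law as under
$\PP(\,\cdot\mid\sigma=+\text{ on }S)$.

By the FKG inequality, $E$ has probability at least $p$ under the latter measure. On $E$, the
portion of a plus path after its last visit to the near class joins $S$ to $B_2$ within
$S\cup U$. Once the spins on $S$ are fixed, the existence of such a connection depends only
on the spins in $U$. It therefore has conditional probability at least $p$. It excludes a
$(k+1)$-st arc, since that arc would separate $S$ from $B_2$. \fbox{}\\

Next we pass from the extreme exploration paths to arbitrary ones. Let
$u_\delta\to u$ and $v_\delta\to v$ be as in Theorem~\ref{bdh}, and let $\Gamma_\delta$ be the
finite set of all exploration paths from $u_\delta$ to $v_\delta$.

\begin{lemma}\label{all}
The diameter of $\Gamma_\delta$ tends to $0$ in probability. For any choice of
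$\gamma_\delta\in\Gamma_\delta$, the pair
$(\gamma_\delta,\gamma_\delta\cap\partial\Omega_\delta)$ converges in law to
$(\gamma,\gamma\cap\partial\Omega)$.
\end{lemma}

\noindent{\bf Proof.} Consider a joint subsequential limit of $\gamma^\ell_\delta$,
$\gamma_\delta$, $\gamma_\delta^r$ and of their sets of boundary points. By
Theorem~\ref{bdh}(i), each of the three limit curves is an explorer. For a fixed
$z\in\Omega$, the three events that $z$ lies to the left of the respective curve are nested,
and they have the same probability. So they coincide almost surely, simultaneously for all
rational $z$. The curves are simple and contain no boundary interval, so they are one and the
same curve $\gamma$. Taking for $\gamma_\delta$ an element of $\Gamma_\delta$ farthest from
$\gamma^\ell_\delta$ gives the first assertion.

Any limit of points of $\gamma_\delta\cap\partial\Omega_\delta$ belongs to
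$\gamma\cap\partial\Omega$. Conversely, by Theorem~\ref{bdh}(ii), a point of $\gamma$ on the
right boundary is a limit of vertices of the right boundary visited by $\gamma^\ell_\delta$.
These vertices are also visited by $\gamma_\delta$, which lies to the right of
$\gamma_\delta^\ell$. For the left boundary, use $\gamma_\delta^r$. \fbox{}\\

By Lemma~\ref{tail}, the point processes $\Xi_\delta$ are tight. Fix a countable dense set of
boundary points. Along a subsequence, we can realize the lattice models on one probability
space so that almost surely:
\begin{itemize}
\item $\Xi_\delta$ converges to a point process $\Xi$, and ${\cal A}_\delta$ converges to
$\cal A$;
\item for each pair $u\ne v$ in the countable set, the $\cal T$-exploration $\gamma_\delta$
converges to an explorer $\gamma^{uv}$, its set of boundary points converges to that of
$\gamma^{uv}$, and the diameter of $\Gamma_\delta$ tends to $0$.
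\end{itemize}
We transport all curves to $\overline\D$ by $\phi_\delta^{-1}$ and $\phi^{-1}$. For a set of
curves $\cal A$, let $\operatorname{ch}({\cal A})$ be the set of chords $\{x,y\}$ such that some
curve in $\cal A$ joins $x$ and $y$ and meets $\partial\D$ at no other point.

\begin{lemma}\label{match}
In this coupling, almost surely:
\begin{itemize}
\item[(i)] the chords of $\Xi$ that separate $u$ from $v$ are the endpoint pairs of the
passages of $\gamma^{uv}$, each with multiplicity one;
\item[(ii)] $\Xi$ is the counting measure of $\operatorname{ch}({\cal A})$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} (i) Write $\gamma=\gamma^{uv}$, and choose parametrizations in which
$\gamma_\delta\to\gamma$ uniformly and $\gamma$ is injective. Let $\gamma[t',t]$ be a passage.
The points $\gamma(t')$ and $\gamma(t)$ are limits of boundary points of $\gamma_\delta$. Since
$\gamma$ is injective, these points are visited at times tending to $t'$ and $t$. On any compact
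subinterval of $(t',t)$, the path $\gamma_\delta$ avoids the boundary for small $\delta$. Hence
the excursion of $\gamma_\delta$ from the boundary that straddles the time $(t'+t)/2$ has a
time interval converging to $[t',t]$. This excursion joins the two sides, so it is a
separating arc, and it converges to the passage.

Conversely, take arcs whose chords converge to a chord separating $u$ from $v$. They are
excursions of $\gamma_\delta$. Along a subsequence, their time intervals converge to an
interval whose ends are mapped by $\gamma$ to opposite sides of the boundary. That interval
contains the time interval $[t',t]$ of some passage. For small $\delta$, the arc is then the
excursion straddling $(t'+t)/2$. So each passage is the limit of exactly one arc, and no other
chords arise. Distinct passages have distinct endpoint pairs because $\gamma$ is simple.

(ii) Every chord separates some pair $u,v$ from the countable set. By (i), $\Xi$ is therefore
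simple, and each of its chords is the endpoint pair of a passage which is a limit of arcs.
Arcs belong to ${\cal A}_\delta$, so the passage belongs to $\cal A$. This shows that
$\Xi\subset\operatorname{ch}({\cal A})$.

Now let $\eta\in{\cal A}$ join $x$ to $y\ne x$ without meeting the boundary elsewhere, and
choose $u,v$ separated by $\{x,y\}$. There are $\eta_\delta\in{\cal A}_\delta$ converging to
$\eta$, and they meet the boundary only near $x$ and $y$. So $\eta_\delta$ has a subpath
$\eta'_\delta$ from a boundary vertex near $x$ to a boundary vertex near $y$, with no boundary
vertex in between.

The path $\eta'_\delta$ has plus squares on its left and minus squares on its right. It must
therefore turn at each vertex where four contour segments meet. By changing the diagonals at
those vertices, we obtain a graph ${\cal T}'$ for which $\eta'_\delta$ is an arc. Then
$\eta'_\delta$ is part of the ${\cal T}'$-exploration from $u_\delta$ to $v_\delta$. That
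exploration belongs to $\Gamma_\delta$, so it converges to $\gamma^{uv}$. It follows that the
subpath of $\gamma^{uv}$ between $x$ and $y$ is contained in $\eta$, and hence is a passage. By
(i), $\{x,y\}\in\Xi$. \fbox{}

\begin{theorem}\label{chords}
As $\delta\to0$, $\Xi_\delta$ converges in law to a simple point process $\Xi$. The law of $\Xi$
is M\"obius invariant, and does not depend on $\Omega$, $z_0$, the approximating domains or the
diagonals. For any $u\neq v$, the chords separating $u$ from $v$ are distributed as the
endpoint pairs of the passages of the explorer from $u$ to $v$. The intensity measure of $\Xi$,
on unordered pairs, is
\begin{equation}\label{intensity}
\frac{\sqrt3}{4\pi}\,\frac{|dx|\,|dy|}{|x-y|^2}.
\end{equation}
\end{theorem}

\noindent{\bf Proof.} By Lemma~\ref{match}(ii), every subsequential limit is
$\operatorname{ch}({\cal A})$, where $\cal A$ is the free arc ensemble of $\D$. The law of $\cal A$
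is M\"obius invariant, and $\operatorname{ch}$ commutes with M\"obius maps. This proves the
first two assertions. The third is Lemma~\ref{match}(i), since the countable set may be chosen
to contain $u$ and $v$.

The intensity measure is M\"obius invariant, and it is locally finite by Lemma~\ref{tail}. The
M\"obius group acts transitively on chords, so the intensity is a constant $\nu$ times
$|dx||dy|/|x-y|^2$. This expression keeps its form when the disc is mapped to $\HH$. There,
\[
\E Y_L=\nu\int_1^{e^L}\!\int_{-\infty}^0\frac{dx\,dy}{(y-x)^2}=\nu L .
\]
Lemma~\ref{Y} gives $\nu=\sqrt3/(4\pi)$. \fbox{}

\section{Convergence of the Boundary Field}\label{field}

One more estimate is needed to sum over chords of all sizes. For a finite set
$F\subset\partial\D$, put
\[
Q_F(\Xi)=\sum_{a\in\Xi}\big(|a|^2+|a|\,\one\{I_a\cap F\ne\emptyset\}\big).
\]

\begin{lemma}\label{Q}
$Q_F(\Xi)$ has all exponential moments. Moreover, there is $t>0$ such that
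$\sup_\delta\E\,e^{tQ_F(\Xi_\delta)}<\infty$.
\end{lemma}

\noindent{\bf Proof.} By the properties of boxes, $Q_F(\Xi)\le\sum_bw_b\,\Xi(b)$. Here
$w_b\le C4^{-k}$ for all but $C$ of the boxes of generation $k$, and $w_b\le C2^{-k}$ for the
remaining ones. So $w=\sum_bw_b$ is finite, and by convexity
\[
\E\,e^{tQ_F(\Xi)}\le\sup_b\E\,e^{tw\,\Xi(b)} .
\]
The same inequality holds for $\Xi_\delta$, and Lemma~\ref{tail} gives the second assertion. By
(B2) and Theorem~\ref{chords}, each $\Xi(b)$ is stochastically dominated by $Y_3$, since
$2(3+2\sqrt2)<e^3$. The first assertion follows from Lemma~\ref{Y}. \fbox{}\\

For $H\in{\cal H}^{-s}$ and $z,w\in\D$, we write $H(z)-H(w)$ for the increment of the harmonic
extension of $H$. It does not depend on the additive constant. Hyperbolic distance is
normalized so that $i$ and $ie^L$ are at distance $L$ in $\HH$.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded Jordan domain, and let $\Omega_\delta$ be lattice domains with
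$\partial\Omega_\delta\to\partial\Omega$, with any choice of diagonals.
\begin{itemize}
\item[(a)] For every $s>0$, the boundary field $H_\delta$ converges in law in ${\cal H}^{-s}$ to
$H=H[\Xi]$, and all joint moments of its Fourier coefficients $\hat H_{\delta,n}$, $n\neq0$,
converge. The law of $H$ does not depend on $\Omega$, $z_0$, the approximation or the diagonals.
It is invariant under composition with the M\"obius transformations of $\D$.
\item[(b)] The coefficients $\hat H_n$, $n\ne0$, are centered and orthogonal, and their variances
are given by (\ref{gB}).
\item[(c)] Let $z,w\in\D$ be at hyperbolic distance $L$, and let $\Lambda$ be as in
(\ref{Lambda}). For every real $\theta$,
\[
\lim_{L\to\infty}\frac1L\log\E\,e^{\theta(H(z)-H(w))}=\Lambda(\theta).
\]
\item[(d)] $H$ is not Gaussian. In fact $H(z)-H(w)$ is not Gaussian for any sufficiently large
$L$, and some finite set of Fourier coefficients of $H$ is not jointly Gaussian.
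\end{itemize}
\end{theorem}

\noindent{\bf Proof.} (a) We may assume that $s<1/2$. The signs are independent, so
(\ref{norm}) and Lemma~\ref{tail} give, uniformly in $\delta$,
\[
\E\Big\|\sum_{a\in\Xi_\delta,\ |a|\le\epsilon}\varepsilon_a\one_{I_a}\Big\|_{-s}^2
\le C\sum_{k:\ 2\pi2^{-k}\le\epsilon}2^k\,2^{-k(1+2s)}\le C\epsilon^{2s}.
\]
The same bound holds for $\Xi$. In particular, the series defining $H[\Xi]$ converges in mean
square.

By (\ref{intensity}), almost surely no chord of $\Xi$ has length exactly $\epsilon$ or $\pi$. Away
from these lengths, $a\mapsto\one_{I_a}\one\{|a|>\epsilon\}$ is a continuous map into
${\cal H}^{-s}$, and it vanishes outside a compact set of chords. By Theorem~\ref{chords}, the
part of (\ref{HXi}) with $|a|>\epsilon$ therefore converges in law. Together with the uniform
bound on the remaining part, this proves that $H_\delta\to H$ in law
\cite[Theorem~3.2]{Billingsley}.

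Let $f$ be a bounded real function with mean zero. Since $\cosh x\le e^{x^2/2}$,
\[
\E\exp\Big(\theta\int fH_\delta\Big)
\le\E\exp\Big(\tfrac12\pi^2\theta^2\|f\|_\infty^2\,Q_\emptyset(\Xi_\delta)\Big).
\]
For small $|\theta|$ this is bounded in $\delta$, by Lemma~\ref{Q}. So all moments converge. The
remaining assertions follow from Theorem~\ref{chords} and the comment after (\ref{HXi}), because
composition with a M\"obius map is continuous on ${\cal H}^{-s}$ and acts on the series term by
term.

(b) The coefficients are centered because of the random signs, and orthogonal by rotation
invariance. A chord $\{e^{i\alpha},e^{i\beta}\}$ contributes to $\hat H_n$ a term of modulus
$|e^{in\alpha}-e^{in\beta}|/(2|n|)$. Integrating against (\ref{intensity}), with a factor $\frac12$
because pairs are unordered, we get
\[
\E|\hat H_n|^2=\frac{\sqrt3}{4\pi}\cdot\frac1{8n^2}
\int_0^{2\pi}\!\!\int_0^{2\pi}
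\frac{|e^{in\alpha}-e^{in\beta}|^2}{|e^{i\alpha}-e^{i\beta}|^2}\,d\alpha\,d\beta
=\frac{\sqrt3}{4\pi}\cdot\frac{4\pi^2|n|}{8n^2}=\frac{\pi\sqrt3}{8|n|}.
\]

(c) Identify $\D$ with $\HH$ by the Cayley map, which sends $0\in\D$ to $i$. By M\"obius
invariance we may take $z=i$ and $w=ie^L$. Almost surely no chord has an endpoint at $0$ or
$\infty$. For a chord $a=\{x<y\}$, let $\omega(a)$ be the harmonic measure of $[x,y]$ from $i$,
and let $a_L=e^{-L}a$. The harmonic measure of $[x,y]$ from $ie^L$ is $\omega(a_L)$. Averaging over
the signs gives
\begin{equation}\label{cosh}
\E\,e^{\theta(H(z)-H(w))}=\E\exp\sum_{a\in\Xi}\Psi\big(\omega(a)-\omega(a_L)\big),
\qquad\Psi(t)=\log\cosh\pi\theta t .
\end{equation}

Let $\chi(a)=\one\{x<0,\ y>1\}$ and $\rho(a)=\omega(a)-\chi(a)$. We claim that
$|\rho(a)|\le C|a|$. This is clear if $|a|\ge\pi/2$. If $|a|<\pi/2$, then $I_a$ contains at most one
of the points $0,1,\infty$. When $I_a$ contains $\infty$, we have $\chi(a)=1$ and
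$\omega(a)=1-|a|/(2\pi)$. Otherwise $\chi(a)=0$ and $\omega(a)=|a|/(2\pi)$. This proves the claim.

The difference $\chi(a)-\chi(a_L)$ is the indicator of the set
$\Sigma_L=\{x<0,\ 1<y\le e^L\}$. Hence
\[
\omega(a)-\omega(a_L)=\one_{\Sigma_L}(a)+\rho(a)-\rho(a_L).
\]
On $[-1,1]$, the function $\Psi$ is Lipschitz and satisfies $0\le\Psi(t)\le Ct^2$, with constants
depending on $\theta$. So the term of $a$ in (\ref{cosh}) differs from
$\Psi(1)\one_{\Sigma_L}(a)$ by at most
\[
C(|a|^2+|a_L|^2)\quad\text{if }a\notin\Sigma_L,\qquad
C(|a|+|a_L|)\quad\text{if }a\in\Sigma_L .
\]
In the second case both $a$ and $a_L$ separate $0$ from $\infty$, so both $I_a$ and $I_{a_L}$ meet
$F=\{0,\infty\}$. Therefore
\[
\Big|\sum_{a\in\Xi}\Psi\big(\omega(a)-\omega(a_L)\big)-\Psi(1)\,\Xi(\Sigma_L)\Big|
\le C\big(Q_F(\Xi)+Q_F(e^{-L}\Xi)\big).
\]
The two terms on the right have the same law. By Lemma~\ref{Q}, every exponential moment of the
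right side is thus bounded uniformly in $L$. By Theorem~\ref{chords}, $\Xi(\Sigma_L)$ has the law
of $Y_L$. Lemmas~\ref{Y} and~\ref{holder} now show that the limit in (c) exists and equals
$\lambda(e^{\Psi(1)})=\lambda(\cosh\pi\theta)$. By (\ref{lambdaz}), this is $\Lambda(\theta)$.

(d) Take $w=0$ and $z=\tanh(L/2)$ in $\D$. By (b),
\[
\operatorname{Var}(H(z)-H(w))=\sum_{n\ne0}\frac{z^{2|n|}}{g_B|n|}
=\frac4{g_B}\log\cosh\frac L2\sim\frac{2L}{g_B}.
\]
If this increment were Gaussian for a sequence of distances $L\to\infty$, then (c) would give
$\Lambda(\theta)=\theta^2/g_B=\pi\sqrt3\,\theta^2/8$ for all $\theta$. But (\ref{Lambda}) gives
$\Lambda(\theta)/\theta^2\to3/4$ as $\theta\to\infty$, and $\pi\sqrt3/8=0.680\ldots$ is not $3/4$.
The increment is a mean square limit of finite linear combinations of Fourier coefficients, so
the last assertion follows as well. \fbox{}

\begin{remark}
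The departure from Gaussian behavior is small. Expanding (\ref{Lambda}) gives
\[
\Lambda(\theta)=\frac{\pi\sqrt3}8\,\theta^2+\frac{\pi^2}{48}\,(5\sqrt3\,\pi-27)\,\theta^4
+O(\theta^6),
\]
and $5\sqrt3\,\pi=27.207\ldots$ The two terms in the quartic coefficient cancel to within one
percent. This may be why the simulations of~\cite{LLS} suggested a Gaussian law.
\end{remark}

\begin{remark}
Two comparisons with known results can be made. The first singularity of (\ref{Phi}) on the
negative axis is at $\lambda=-1/6$, in agreement with the one-arm exponent $1/6$ at a free
boundary~\cite{Wu}. Also, the computation of Lemma~\ref{laplace} for $SLE_4(-1,-1)$ gives
$\Phi(\lambda)=1/\cosh(\pi\sqrt\lambda)$, and hence $\lambda(\cosh\pi\theta)=\theta^2$. This is
consistent with the result of Qian and Werner~\cite{QW} that, for $\kappa=4$, independent jumps
across the arcs turn a zero boundary Gaussian free field into one with free boundary
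conditions.
\end{remark}

\appendix
\refstepcounter{section}
\section*{Appendix \thesection: Two Elementary Estimates}

The first estimate is one direction of a general comparison due to Chelkak
\cite[Proposition~6.2]{Chelkak}. We include a proof because our boundary intervals need not be
unions of whole sides.

\begin{lemma}\label{resistance}
Let $G_1,G_2$ be disjoint open boundary intervals of a lattice domain, at extremal distance at
most $1$. Let $B_i$ be the set of squares with a boundary side whose interior meets $G_i$. Then
the effective resistance $R$ between $B_1$ and $B_2$ is bounded by an absolute constant.
\end{lemma}

\noindent{\bf Proof.} If $B_1$ and $B_2$ are within graph distance $2$, then $R\le2$. Otherwise,
let $V$ be the discrete potential equal to $0$ on $B_1$ and to $1$ on $B_2$. Its energy is $1/R$.

Cut each square into eight triangles, whose vertices are its center, the midpoints of its sides
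and its corners. To each such vertex, assign the value of $V$ on one of the squares containing it.
On a boundary side whose interior meets $G_i$, we always use the square to which that side
belongs. These prescriptions do not conflict: the boundary is a Jordan curve, so the squares
around any corner are connected through common sides and lie within distance $2$ of each other.
Extend affinely to each triangle.

The resulting continuous function equals $0$ on $G_1$ and $1$ on $G_2$. Its oscillation on a
triangle is at most the sum of the differences of $V$ between adjacent squares around one corner.
So its Dirichlet integral is at most $C/R$. By the Dirichlet principle, this integral is at least
the reciprocal of the extremal distance. Hence $R\le C$. \fbox{}

\begin{lemma}\label{holder}
Suppose that $L^{-1}\log\E e^{tU_L}\to\mu(t)$ for all $t\ge0$, where $\mu$ is continuous. Suppose
also that $\sup_L\E e^{t|E_L|}<\infty$ for all $t>0$. Then
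$L^{-1}\log\E e^{tU_L+E_L}\to\mu(t)$ for all $t\ge0$.
\end{lemma}

\noindent{\bf Proof.} For conjugate exponents $p,q>1$, H\"older's inequality gives
\[
\big(\E e^{tU_L/p}\big)^p\big(\E e^{-qE_L/p}\big)^{-p/q}\le\E e^{tU_L+E_L}
\le\big(\E e^{ptU_L}\big)^{1/p}\big(\E e^{qE_L}\big)^{1/q}.
\]
Take logarithms, divide by $L$, let $L\to\infty$, and then let $p\to1$. \fbox{}

\end{document}
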